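\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Note}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\La{\Lambda}
\def\th{\theta}

\begin{document}
\title[Gauss congruences and recursive sequences]{Gauss congruences and
the mod-$p^k$ behaviour of recursive sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a D-finite power series with integer coefficients, in any
number of variables, is algebraic modulo every prime if its coefficients
satisfy the Gauss congruences. The degree is bounded by a fixed power of
the prime. No representation as a diagonal and no Frobenius structure is
assumed. For recurrences of Ap\'ery type whose formal solutions converge
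$p$-adically, we characterise automaticity modulo $p^k$, and we turn the
Gauss congruences into a product formula modulo every power of~$p$.
In the other direction, we give a differentially algebraic integer series
whose reduction modulo~$3$ has positive entropy.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{KM}, Krattenthaler and M\"uller determine many combinatorial
sequences modulo powers of~$3$. They solve a differential equation for
the generating function in terms of
$\Psi(z)=\prod_{j\ge0}(1+z^{3^j})$. Their procedure needs the equation to
have only one power series solution modulo~$3^k$. For the Ap\'ery numbers
this fails already modulo~$3$, and their method does not apply.

Behind this example stands a general question: \emph{when is an integer
sequence given by a linear recurrence with polynomial coefficients
automatic modulo~$p^k$?} For $k=1$ this asks when the generating function
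is algebraic modulo~$p$ \cite{Ch79}. The answer is ``always'' for
diagonals of rational functions \cite{DL}. In that case there are
algorithms \cite{RY} and good bounds \cite{AB,ABC,Sh}, and the conjectures
on Ap\'ery numbers in \cite{KM} have been settled \cite{Ge,KM9,RY}.

Christol \cite{Ch90} conjectured that every convergent D-finite series
with integer coefficients is a diagonal. Adamczewski and Delaygue
conjectured that such a series is algebraic modulo almost every prime
$p$, of degree at most $p^c$; see \cite{VM}. This is known when the
differential equation has a strong Frobenius structure \cite{Ch86,VM}.
Neither a diagonal representation nor a Frobenius structure can, in
general, be read off from a recurrence.

The purpose of this paper is to show that an elementary property can take
their place. An array $(a_n)_{n\in\N^d}$ satisfies the \emph{Gauss
congruences} at $p$ if
\begin{equation}\label{eq:Gauss}
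a_{p^jn}\equiv a_{p^{j-1}n}\pmod{p^j}\qquad(j\ge1,\ n\in\N^d).
\end{equation}
They hold for constant terms of powers of Laurent polynomials and for
numbers of periodic points, and often follow from a cyclic symmetry;
see \cite{BHS} for background. Our results are the following.

\begin{enumerate}
\item A D-finite series over $\Z$ with $a_{pn}\equiv a_n\pmod p$ is
algebraic modulo~$p$, of degree at most $p^c$, where $c$ is explicit and
independent of~$p$ (Theorem~\ref{thm:general} and
Corollary~\ref{cor:Gauss}). So the conjecture of Adamczewski and Delaygue
holds for integer series satisfying the Gauss congruences, at every
prime and in any number of variables.

\item Consider a recurrence $n^ra_n=\sum_iQ_i(n)a_{n-i}$ with
$\deg Q_i\le r$, and assume that the formal solutions of its differential
equation converge in the $p$-adic unit disc. Then \eqref{eq:Gauss} implies
automaticity modulo \emph{every} power of~$p$. The generating function
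modulo $p^k$ is a product of the same shape as $\Psi$, computed from the
equation alone (Theorem~\ref{thm:Apery}). This covers the two equations
left aside in \cite{KM}.

\item The method of \cite{KM} is formulated for all algebraic
differential equations. In that class the behaviour modulo~$3$ can have
positive entropy (Theorem~\ref{thm:entropy}).
\end{enumerate}

\begin{note}
We fall short of the general conjecture. Without a hypothesis such as
\eqref{eq:Gauss} it remains open. For arbitrary D-finite series, moreover,
(1) gives the whole sequence only modulo~$p$. Remark~\ref{rem:sharp}
shows that the Gauss congruences at one prime do not give more.
\end{note}

Section~\ref{sec:sections} contains a counting lemma.
Section~\ref{sec:general} proves (1) and describes the resulting
algorithm, and Section~\ref{sec:groups} applies it to walks in groups.
Section~\ref{sec:approx} determines the solutions modulo prime powers of
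an equation of Ap\'ery type. This leads to (2) in
Section~\ref{sec:Aperytype}, with examples in Section~\ref{sec:Apery}.
The last section proves (3).

\section{Sections of D-finite series}\label{sec:sections}

Let $z=(z_1,\dots,z_d)$ and $\th_i=z_i\,\partial/\partial z_i$. For
$F=\sum_{n\in\N^d}a_nz^n$, a power $q$ of $p$, and $t\in[0,q)^d$, put
$$
\La_{q,t}F=\sum_na_{qn+t}z^n,\qquad \La=\La_{p,0}.
$$
The series $\La_{q,t}F$ are the \emph{sections} of $F$. The series $F$ is
\emph{automatic modulo $p^k$} if it has finitely many sections
modulo~$p^k$. These are then the states of an automaton which computes
$a_n$ modulo $p^k$ from the base-$p$ digits of~$n$. By \cite{DL}, this
happens exactly when $F$ is congruent to an algebraic series
in $\Z_p[[z]]$.

Let $F\in\Z_p[[z]]$ be D-finite. Thus there are series
$F_1=F,F_2,\dots,F_\rho$ and polynomials $D\ne0$ and $P_{ijl}$ over
$\Q_p$ with
\begin{equation}\label{eq:system}
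D\,\th_iF_j=\sum_{l=1}^\rho P_{ijl}F_l .
\end{equation}
Let $\delta$ bound the degrees of these polynomials in each variable,
and put
$$
R(k)=\rho\,(2+d\delta k)^d .
$$
If $F\in\Z[[z]]$ is D-finite over $\Q$, then $R(k)$ can be chosen
independently of~$p$. Write $W_j(F)$ for the $\Z/p^k\Z$-module spanned by
the reductions of the sections $\La_{p^j,t}F$.

The next proof combines Mahler's expansion of periodic functions with the
dimension count familiar from Bernstein's work and from \cite{Li}.

\begin{lemma}\label{lem:count}
For every $j\ge0$, the module $W_j(F)$ has at most $p^{kR(k)}$ elements.
\end{lemma}

\begin{proof}
Put $q=p^j$. Let $E$ be the shift operator and $\Delta=E-1$. Since
$\Delta^q\equiv E^q-1\pmod p$, the operator $\Delta^q$ maps a
$q$-periodic function $\chi:\N\to\Z$ to $p$ times such a function. Hence
$\Delta^{kq}\chi\equiv0\pmod{p^k}$, and Newton's formula gives
$$
\chi(n)\equiv\sum_{i<kq}(\Delta^i\chi)(0)\binom ni\pmod{p^k}.
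$$
Apply this in each variable. For every $t\in[0,q)^d$ we obtain an
integer-valued polynomial $P_t$, of degree less than $kq$ in each
variable, with
\begin{equation}\label{eq:proj}
P_t(\th)F=z^t\,(\La_{q,t}F)(z^q)\quad\text{modulo }p^k .
\end{equation}

Let $V$ be the $\Q_p$-span of the series $z^\alpha\th^\beta F$ with
$0\le\alpha_i<2q$ and $0\le\beta_i<kq$. By \eqref{eq:system} and
induction, $D^{|\beta|}\th^\beta F$ is a combination of the $F_l$ with
polynomial coefficients of degree at most $\delta|\beta|$ in each
variable. Multiplying $V$ by $D^{dkq}$, we find
$$
\dim V\le\rho\,(2q+d\delta kq)^d=R(k)\,q^d .
$$
An element of $V$ is determined by a fixed finite set of its
coefficients. So $V\cap\Z_p[[z]]$ is a free $\Z_p$-module of rank at most
$\dim V$, and its reduction $\overline V$ modulo $p^k$ has at most
$p^{kR(k)q^d}$ elements.

Let $u\in[q,2q)^d$ and multiply \eqref{eq:proj} by $z^{u-t}$. This shows
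that $\overline V$ contains $z^uH(z^q)$ for all $H\in W_j(F)$. For the
$q^d$ values of $u$, these submodules have disjoint supports. Therefore
$|W_j(F)|^{q^d}\le|\overline V|$, which is the assertion.
\end{proof}

\section{A general theorem on D-finite series}\label{sec:general}

Lemma~\ref{lem:count} bounds each level of sections separately. A single
congruence between different levels forces all of them into one finite
module.

\begin{theorem}\label{thm:general}
Let $F=\sum a_nz^n\in\Z_p[[z_1,\dots,z_d]]$ be D-finite. Suppose that
there are $e\ge0$, $s\ge1$ and $c_1,\dots,c_s\in\Z_p$ such that
\begin{equation}\label{eq:rel}
a_{p^en}\equiv c_1a_{p^{e+1}n}+\dots+c_sa_{p^{e+s}n}\pmod{p^k}
\qquad(n\in\N^d).
\end{equation}
Put $G=\La^eF$ and $M=skR(k)$. Then:
\begin{enumerate}
\item the sections of $G$ modulo $p^k$ lie in a module $U$ with at most
$p^M$ elements, so that $G$ is automatic modulo $p^k$;
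\item an element of $U$ is determined by its coefficients with index in
$[0,p^M)^d$;
\item if $k=1$, then $G$ modulo $p$ is algebraic over $\F_p(z)$, of
degree at most~$p^M$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\La_{p^j,t}\La^i=\La_{p^{j+i},\,p^it}$. In particular,
$W_j(G)\subseteq W_{j+e}(F)$. Put
$$
U_j=W_j(G)+\dots+W_{j+s-1}(G).
$$
Lemma~\ref{lem:count} gives $|U_j|\le p^M$. The hypothesis says that
$G=\sum_ic_i\La^iG$ modulo~$p^k$. Applying $\La_{p^j,t}$, we obtain
$W_j(G)\subseteq U_{j+1}$, and hence $U_j\subseteq U_{j+1}$. The union
$U$ of this increasing chain has at most $p^M$ elements and contains all
sections of~$G$. This proves (1).

The module $U$ is stable under the operators $\La_{p,t}$. Let $U^{(i)}$
consist of its elements whose coefficients vanish on $[0,p^i)^d$. Then
$$
U^{(i+1)}=\{H\in U:\La_{p,t}H\in U^{(i)}\text{ for all }t\}.
$$
So the decreasing chain $(U^{(i)})_{i\ge0}$ is constant from the first
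place where two consecutive members agree. Its intersection is zero, and
$U$ has length at most~$M$. Hence $U^{(M)}=0$, which is (2).

For (3) we use the standard argument from \cite{Ch79}. In characteristic
$p$, we have $H=\sum_tz^t(\La_{p,t}H)^p$ for $H\in U$. By iteration,
$G,G^p,\dots,G^{p^M}$ all lie in the $\F_p(z)$-span of
$\{H^{p^M}:H\in U\}$. This span has dimension at most $M$, so these $M+1$
series are linearly dependent over $\F_p(z)$.
\end{proof}

\begin{corollary}\label{cor:Gauss}
Let $F=\sum a_nz^n\in\Z[[z_1,\dots,z_d]]$ be D-finite, and let $p$ be any
prime.
\begin{enumerate}
\item If $a_{pn}\equiv a_n\pmod p$ for all $n$, then $F$ modulo $p$ is
algebraic of degree at most $p^{R(1)}$.
\item If the Gauss congruences hold at $p$, then $(a_{p^{k-1}n})_n$ is
automatic modulo $p^k$ for every $k$, with at most $p^{kR(k)}$ states.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $e=k-1$ and $s=c_1=1$ in Theorem~\ref{thm:general}, with $k=1$ for
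the first part.
\end{proof}

Theorem~\ref{thm:general} is also a method. Start with $G$ and apply the
operators $\La_{p,t}$ repeatedly. Compare each new section with the
earlier ones on $[0,p^M)^d$. By (2) the comparison is conclusive, and by
(1) the process stops. The output is the minimal automaton, with a proof
that it is correct. The input consists of \eqref{eq:rel}, the numbers
$\rho$ and $\delta$, and finitely many terms of the sequence. Uniqueness
of solutions modulo $p^k$ plays no role.

\begin{remark}\label{rem:sharp}
Let $\alpha\in\Z_p$ be an irrational unit. The D-finite series
$(1+z)^\alpha$ is transcendental modulo~$p$ \cite{MP}. So
\eqref{eq:rel} cannot be dropped. The series
$$
\sum_{n\ge0}p\,n\binom\alpha nz^n=p\,\alpha z(1+z)^{\alpha-1}
$$
satisfies the Gauss congruences at $p$, but is not automatic
modulo~$p^2$. So, over $\Z_p$, the passage to a subsequence in
Corollary~\ref{cor:Gauss}(2) is necessary.
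\end{remark}

\section{Closed walks in groups}\label{sec:groups}

Let $g_1,\dots,g_d$ be elements of a group $\Gamma$. For $n\in\N^d$, let
$w_n$ count the words which contain the $i$-th letter exactly $n_i$ times
and whose value in $\Gamma$ is~$1$. Put $W(z)=\sum w_nz^n$. For a
symmetric generating set, $W(x,\dots,x)$ counts closed walks in the
Cayley graph.

\begin{theorem}
Suppose that $\Gamma$ has no element of order $p$. If $W(z)$ is D-finite,
then it is algebraic modulo~$p$. The same holds for $W(x,\dots,x)$.
\end{theorem}

\begin{proof}
Rotation by $n_1+\dots+n_d$ letters defines an action of $\Z/p\Z$ on the
words counted by $w_{pn}$. The fixed words are the words $v^p$, where $v$
has content $n$ and $v^p=1$ in $\Gamma$. The last condition is equivalent
to $v=1$. Hence $w_{pn}\equiv w_n\pmod p$, and
Corollary~\ref{cor:Gauss} applies. The same argument works when words are
counted by length.
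\end{proof}

\section{Solutions modulo prime powers}\label{sec:approx}

From now on there is one variable, and $\th=z\,d/dz$. Let $\mathcal L_r$
be the set of operators
$$
L=\th^r+b_{r-1}(z)\th^{r-1}+\dots+b_0(z),\qquad b_i\in z\Z_p[[z]].
$$
Write $\ell$ for $\log z$, so that $\th\ell=1$. By the method of
Frobenius, the solutions of $L$ in $\Q_p[[z]][\ell]$ form a space of
dimension $r$. Their $z^0$-terms run through all polynomials in $\ell$ of
degree less than~$r$. There is exactly one solution $f_L$ in
$1+z\Q_p[[z]]$. We call $L$ \emph{convergent} if all power series
occurring in its solutions converge for $|z|_p<1$.

The first lemma is essentially known from the theory of Frobenius
antecedents of Dwork and Christol; compare \cite{Ch83,DGS}. We include a
direct proof.

\begin{lemma}\label{lem:integral}
If $L\in\mathcal L_r$ is convergent, then $f_L\in\Z_p[[z]]$.
\end{lemma}

\begin{proof}
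Let $\pi$ delete all terms $z^n\ell^i$ with $p\nmid n$. It commutes
with~$\th$. Put $P_m(x)=(1-x^{p-1})^{p^m}$ and let $m\to\infty$. Then
$P_m(n)$ tends $p$-adically to $1$ if $p\mid n$, and to $0$ otherwise.
Each derivative $P_m^{(h)}(n)$ with $h\ge1$ tends to $0$, being divisible
by~$p^m$. Hence $P_m(\th)y\to\pi y$ coefficientwise, for every
$y\in\Q_p[[z]][\ell]$.

Divide $\th^iP_m(\th)$ on the right by $L$, for $0\le i<r$. The
remainders have coefficients in the compact ring $\Z_p[[z]]$. Passing to
a subsequence, we obtain a matrix $H$ over $\Z_p[[z]]$ such that
\begin{equation}\label{eq:H}
\th^i\pi y=\sum_{h=0}^{r-1}H_{ih}\,\th^hy\qquad(0\le i<r)
\end{equation}
for all solutions $y$ of $L$. Modulo $z$ we have $L=\th^r$, and
$P_m(x)\to1$ modulo~$x^r$. So $H(0)$ is the identity, and $H$ is
invertible over $\Z_p[[z]]$. In particular, $\pi$ is injective on
solutions.

Differentiate the last equation in \eqref{eq:H} and use $H^{-1}$. This
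gives a monic operator of order $r$ over $\Z_p[[z]]$ which annihilates
every $\pi y$. It still does so if we keep only the powers of $z^p$ in
its coefficients. Put $Z=z^p$ and $\th_Z=\th/p$, and divide by $p^r$. We
obtain a monic operator $L_1$ in $\th_Z$ with coefficients in
$p^{-r}\Z_p[[Z]]$. Its solutions are the $\pi y$, and they converge for
$|Z|_p<1$. Their $Z^0$-terms show that $L_1=\th_Z^r$ modulo~$Z$.

We claim that $L_1\in\mathcal L_r$. Let $\mathcal M$ be the field of
fractions of the ring of series converging in the open unit disc. For
$0<\tau<1$, the norm $|\sum u_nZ^n|_\tau=\max|u_n|_p\tau^n$ extends
multiplicatively to $\mathcal M$, and $|\th_Zu|_\tau\le|u|_\tau$.
Consider a monic operator over $\mathcal M$ with a full set of solutions
in $\mathcal M[\ell]$. The leading coefficient $w\in\mathcal M$ of a
non-zero solution, as a polynomial in $\ell$, is again a solution. So the
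operator has the right factor $\th_Z-\th_Zw/w$, and the left factor again
has a full set of solutions in $\mathcal M[\ell]$. By induction, $L_1$ is
a product of such factors. Since $|\th_Zw/w|_\tau\le1$, its coefficients
have norm at most $1$ for every $\tau<1$. They are power series, so they
lie in $\Z_p[[Z]]$. This proves the claim.

Thus $L_1$ is a convergent member of $\mathcal L_r$, and
$f_{L_1}=\La f_L$. We now show by induction on $m$ that, for all
convergent $L$, the coefficients of $f_L$ of index less than $p^m$ are
integral. This is clear for $m=0$. The assertion for $m$, applied to
$L_1$, shows that $\pi f_L$ is integral below the index $p^{m+1}$. By
\eqref{eq:H} we have $f_L=\sum_i(H^{-1})_{0i}\,\th^i\pi f_L$, so the same
holds for~$f_L$.
\end{proof}

The next lemma describes the non-uniqueness met in \cite{KM}. After some
loss of precision, it consists only of multiplication by series in a high
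power of~$z$. We shall use the following observation: for
$u\in\Z_p[[z]]$,
\begin{equation}\label{eq:const}
\th u=0\text{ modulo }p^{2k}\quad\Longrightarrow\quad
u=c(z^{p^k})\text{ modulo }p^k
\end{equation}
for some $c\in\Z_p[[z]]$.

\begin{lemma}\label{lem:approx}
Let $L\in\mathcal L_r$ be convergent and $y\in\Z_p[[z]]$. If $Ly=0$modulo $p^{2^{r-1}k}$, then $\th(y/f_L)=0$ modulo~$p^k$.
\end{lemma}

\begin{proof}
We use induction on $r$. By Lemma~\ref{lem:integral}, $f=f_L$ is a unit
of $\Z_p[[z]]$. The operator $f^{-1}Lf$ annihilates $1$, so it equals
$\widetilde L\th$ with $\widetilde L$ monic of order $r-1$. Put
$h=\th(y/f)$. Then $\widetilde Lh=0$ modulo $p^{2^{r-1}k}$. For $r=1$
this is the assertion.

For $r>1$ we have $\widetilde L\in\mathcal L_{r-1}$. Its solutions are
the series $\th(v/f)$ with $Lv=0$, so it is convergent. Put
$\tilde f=f_{\widetilde L}$. The induction hypothesis gives
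$\th(h/\tilde f)=0$ modulo~$p^{2k}$. By \eqref{eq:const},
$$
h=\tilde f(z)\,c(z^{p^k})\quad\text{modulo }p^k .
$$
Apply $\La^k$. Since $h\in\th\Z_p[[z]]$, we have $\La^kh=0$ modulo~$p^k$.
Hence $(\La^k\tilde f)\,c=0$ modulo~$p^k$. The first factor has constant
term~$1$. So $c$, and therefore $h$, vanishes modulo~$p^k$.
\end{proof}

\section{A general theorem on recurrences of Ap\'ery type}
\label{sec:Aperytype}

Let $a_0=1$, let $a_n=0$ for $n<0$, and suppose that
\begin{equation}\label{eq:rec}
n^ra_n=\sum_{i=1}^mQ_i(n)\,a_{n-i}\quad(n\ge1),\qquad
Q_i\in\Z[x],\ \deg Q_i\le r .
\end{equation}
The series $F=\sum a_nz^n$ is annihilated by
$L=\th^r-\sum_iz^iQ_i(\th+i)$. The leading coefficient of $L$ lies in
$1+z\Z[z]$. Dividing by it, we obtain a member of $\mathcal L_r$, and we
call $L$ convergent at $p$ if this operator is convergent.

\begin{theorem}\label{thm:Apery}
Suppose that $L$ is convergent at $p$. Then $F\in\Z_p[[z]]$, and the
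following hold for every $k\ge1$.
\begin{enumerate}
\item There is $A\in\Z[z]$ with $A(0)=1$ and $LA=0$ modulo $p^{2^rk}$.
\item $F$ is automatic modulo $p^k$ if, and only if, a relation
\eqref{eq:rel} holds for some $e$, $s$ and $c_1,\dots,c_s$.
\item If the Gauss congruences hold at $p$, then $F$ is automatic
modulo~$p^k$. For any $A$ as in {\rm(1)}, and with $A_i=\La^iA$, we have
\begin{equation}\label{eq:product}
F(z)=A(z)\prod_{j\ge k}\frac{A_{k-1}(z^{p^j})}{A_k(z^{p^j})}
\quad\text{modulo }p^k .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Integrality is Lemma~\ref{lem:integral}.

(1) Put $q=p^{2^rk}$ and $S=\Z/q\Z$. The ring $S[z]$ is free of finite
rank over $S[z^q]$, and $L$ acts on it $S[z^q]$-linearly. The completion
$S[[z^q]]$ is flat over $S[z^q]$. Hence the kernel of $L$ on $S[[z]]$ is
generated over $S[[z^q]]$ by polynomials. Modulo $q$ we may therefore
write $F=\sum_iB_i(z)c_i(z^q)$, where the $B_i$ are polynomial solutions.
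Take for $A$ a lift of $\sum_ic_i(0)B_i$ with constant term~$1$.

For any $A$ as in (1), Lemma~\ref{lem:approx} gives $\th(A/F)=0$ modulo
$p^{2k}$. By \eqref{eq:const}, there is $g\in1+z\Z_p[[z]]$ with
\begin{equation}\label{eq:FAg}
F(z)=A(z)\,g(z^{p^k})\quad\text{modulo }p^k .
\end{equation}

(2) If $F$ is automatic modulo $p^k$, then two of the series $\La^jF$
agree modulo~$p^k$. This is a relation \eqref{eq:rel}. Conversely, assume
\eqref{eq:rel} and put $j=\max(e,k)$. By Theorem~\ref{thm:general},
$\La^jF$ is automatic modulo~$p^k$. Use \eqref{eq:FAg} with $j$ in place
of $k$, and apply $\La^j$. This gives $\La^jF=A_jg$ modulo~$p^j$. Hence
$$
F(z)=\frac{A(z)}{A_j(z^{p^j})}\,(\La^jF)(z^{p^j})\quad\text{modulo }p^k,
$$
where $A_j(0)=1$. The right-hand side is congruent to an algebraic
series in $\Z_p[[z]]$, so $F$ is automatic modulo~$p^k$.

(3) Automaticity follows from (2). From \eqref{eq:FAg} we get
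$$
\La^{k-1}F=A_{k-1}(z)\,g(z^p),\qquad\La^kF=A_k(z)\,g(z)
\quad\text{modulo }p^k .
$$
The left-hand sides agree modulo $p^k$ by \eqref{eq:Gauss}. Thus
$g(z)=g(z^p)A_{k-1}(z)/A_k(z)$ modulo~$p^k$. Iterating this and
substituting in \eqref{eq:FAg}, we obtain \eqref{eq:product}.
\end{proof}

A polynomial $A$ is found by solving linear congruences for its
coefficients, with increasing degree. By (1) this search terminates.
Although $A$ is far from unique, every choice gives the same right-hand
side in \eqref{eq:product}.

\section{Ap\'ery numbers}\label{sec:Apery}

For $a,b,\lambda\in\Z$, consider the two families of operators studied in
\cite{Za} and \cite{ASZ}:
\begin{align*}
L_2&=\th^2-z(a\th^2+a\th+\lambda)+bz^2(\th+1)^2,\\
L_3&=\th^3-z(2\th+1)(a\th^2+a\th+\lambda)+bz^2(\th+1)^3 .
\end{align*}
The Ap\'ery numbers for $\zeta(2)$ belong to $L_2$ with
$(a,b,\lambda)=(11,-1,3)$. Those for $\zeta(3)$ belong to $L_3$ with
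$(a,b,\lambda)=(17,1,5)$. Here convergence need not be assumed.

\begin{corollary}\label{cor:Apery}
Let $F\in1+z\Z_p[[z]]$ be a solution of $L_2$, or of $L_3$ with $p$ odd.
Then the conclusions of Theorem~{\rm\ref{thm:Apery}} hold for $F$.
\end{corollary}

\begin{proof}
With $D=1-az+bz^2$, we have $L_2=\th D\th-\lambda z+bz^2$. So a second
solution is $Ft$, where $\th t=1/(DF^2)$. Since
$1/(DF^2)\in1+z\Z_p[[z]]$, the series $t-\ell$ converges for $|z|_p<1$.

For $L_3$, put $D=1-2az+bz^2$ and $V=-\lambda z/2+bz^2/4$, and let
$\partial=\sqrt D\,\th$. Expansion gives
$$
\sqrt D\,L_3=\partial^3+4V\partial+2\partial(V),
$$
which is the symmetric square of $\partial^2+V$. Hence $F,Ft,Ft^2$ are
solutions, where $\th t=1/(\sqrt D\,F)$. For odd $p$ this last series
lies in $1+z\Z_p[[z]]$, so again $t-\ell$ converges.
\end{proof}

Let us see how the Gauss congruences remove the obstacle in \cite{KM}.
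For $\zeta(2)$ we compute
$$
L_2(1+z^2)=-3z+3z^2-69z^3-9z^4=0\quad\text{modulo }3 .
$$
A non-zero solution modulo $3$ has order divisible by~$3$. So the
solutions modulo $3$ are exactly the series $(1+z^2)\,c(z^3)$, with $c$
arbitrary. For such a series $F$ we have $\La F=c$. The congruence
$a_{3n}\equiv a_n\pmod 3$ therefore says that $c=F$, and hence
$$
F(z)=\Psi(z^2)\quad\text{modulo }3 .
$$
Formula \eqref{eq:product} does the same modulo every power of~$3$.

For the classical Ap\'ery numbers, the rationality of $F(z)/F(z^p)$
modulo $p^k$ is an instance of Dwork's congruences \cite{Dw}. It is known
from their representation as constant terms \cite{MV,SS}. What
Corollary~\ref{cor:Apery} adds is that the recurrence and
\eqref{eq:Gauss} suffice. It applies whether or not the sequence belongs
to the conjecturally complete list in \cite{Za}.

\section{Sums of three squares}\label{sec:three}

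We finally turn to non-linear equations. An automatic sequence has $O(m)$
distinct blocks of $m$ consecutive terms \cite{Co}. The parity sequence
of any P-recursive integer sequence omits some block \cite{GP}. We show
that a differentially algebraic series can have exponentially many blocks
modulo~$3$.

Let $\vartheta(z)=\sum_{n\in\Z}z^{n^2}$, and write
$\vartheta(z)^3=\sum r_3(n)z^n$. The series $\vartheta$ is
differentially algebraic by \cite{Ja}. Hence so is the integer series
$$
\sum_{n\ge0}t_nz^n=\tfrac13\big(\vartheta(z)^3-\vartheta(z^3)\big).
$$
If $n$ is not of the form $3x^2$, then $t_n=r_3(n)/3$.

\begin{theorem}\label{thm:entropy}
For every $m\ge1$, the sequence $(t_n)$ modulo $3$ has at least
$3^{m/60}$ distinct blocks of length~$m$. The same holds for $(r_3(n))$
modulo~$9$.
\end{theorem}

We use three known facts.
\begin{enumerate}
\item[(a)] (Gauss) If $n>3$ is squarefree and $n\equiv3\pmod8$, then
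$r_3(n)=24\,h(-n)$, where $h$ denotes the class number.
\item[(b)] (Hecke relation; see \cite{HS}) If an odd prime $q$ divides
$n$ exactly once, then $r_3(q^2n)=(q+1)\,r_3(n)$.
\item[(c)] (\cite{DH} and \cite[Theorem~1]{NH}) Let $4\mid M$,
$\gcd(c,M)=1$ and $c\equiv1\pmod4$. Order the negative fundamental
discriminants congruent to $c$ modulo $M$ by absolute value. Then the
mean order of the $3$-torsion subgroup of their class groups is~$2$.
\end{enumerate}
The use of Hecke relations to force zeros on progressions follows
\cite{On}.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:entropy}}]
Let $q\equiv2\pmod3$ be an odd prime, and suppose that $q^3$ divides $n$
exactly. Then neither $n$ nor $n/q^2$ has the form $3x^2$. So $3$ divides
$r_3(n/q^2)$, and (b) gives
\begin{equation}\label{eq:zero}
r_3(n)\equiv0\pmod9,\qquad t_n\equiv0\pmod3 .
\end{equation}

Next let $8\mid M$, $\gcd(b,M)=1$ and $b\equiv3\pmod8$. The squarefree
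integers have relative density at least $8/\pi^2$ in the class $b$
modulo~$M$. By (c), those with $3\nmid h(-n)$ have lower density at least
$1/2$ among them. By (a), the set of $n$ with
\begin{equation}\label{eq:nonzero}
r_3(n)\not\equiv0\pmod9,\qquad t_n\not\equiv0\pmod3
\end{equation}
therefore has relative lower density at least $4/\pi^2>2/5$ in this
class.

Now let $I=\{0,1,\dots,3m-1\}$, and let $S\subset I$ have $m$ elements.
For $i\in I\setminus S$, choose distinct primes $q_i>24m$ with
$q_i\equiv2\pmod3$. Consider the integers $N$ with
$$
N\equiv3\pmod8,\qquad N+8i\equiv q_i^3\pmod{q_i^4}\quad(i\in I\setminus S).
$$
They form one class modulo $M=8\prod q_i^4$. For $i\notin S$, the integer
$N+8i$ satisfies \eqref{eq:zero}. For $i\in S$, it is coprime to $M$,
because every $q_j$ exceeds $8|i-j|$. Averaging over $N$, we find an $N$
for which \eqref{eq:nonzero} holds at $N+8i$ for at least $2m/5$ indices
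$i\in S$.

Take either of the two sequences, and let $T(S)$ be the set of $i\in I$
for which it is non-zero at $N+8i$. Then $T(S)\subseteq S$ and
$|T(S)|\ge2m/5$. A given set of size $u$ is contained in at most a
fraction $3^{-u}$ of the $m$-element subsets of~$I$. Hence $T(S)$ takes
at least $3^{2m/5}$ values as $S$ varies.

The set $T(S)$ is determined by the block of length $24m$ starting
at~$N$. If $P(m)$ denotes the number of blocks of length $m$, then
$$
P(m)^{24}\ge P(24m)\ge3^{2m/5}.
$$
This is the assertion.
\end{proof}

\end{document}
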